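\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\Hom}{\mathrm{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title[Analyticity of the Capacity of the Range on Groups]{Analyticity of the Asymptotic Capacity of the Range of Random Walks on Groups}
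\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on every finitely generated group, the asymptotic capacity of the range is a real-analytic function on the symmetric (more generally, centred) step distributions of fixed finite support. On non-amenable groups and on groups with finite abelianization this holds for all step distributions of fixed finite support. On $\Z^d$ we locate all singularities: the asymptotic capacity vanishes for $d\le 3$, and for $d\ge4$ it is analytic exactly at the measures with non-zero mean. At zero mean it is of class $C^{d-5}$ but not $C^{d-4}$ when $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group with identity $e$, and let $\mu$ be a probability measure on $\Gamma$. Consider the random walk $X_n=\xi_1\cdots\xi_n$ with i.i.d.\ steps of law $\mu$, and its range $\mathbf R_n:=\{X_0,\dots,X_n\}$. For finite $A\subset\Gamma$ put $\tau_A:=\inf\{n\ge1\mid X_n\in A\}$. The \emph{capacity} of $A$ is
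$$
\Capa_\mu(A):=\sum_{x\in A}\P_x[\tau_A=\infty],
$$
where $\P_x$ refers to the walk started at $x$. By Kingman's subadditive ergodic theorem the \emph{asymptotic capacity of the range}
$$
\cc(\mu):=\lim_{n\to\infty}\frac{\Capa_\mu(\mathbf R_n)}{n}
$$
exists and is constant almost surely. It is a non-intersection probability for independent walks (Lemma \ref{lem:nonint}). This article is about the way in which $\cc(\mu)$ depends on $\mu$.

We begin with earlier work. The law of large numbers on $\Z^d$ goes back to Jain and Orey \cite{JO}; for simple random walk the limit is positive if and only if $d\ge5$. Central limit theorems are due to Asselah, Schapira and Sousi \cite{ASS} for $d\ge 6$ and to Schapira \cite{Sch} for $d=5$. Mrazovi\'c, Sandri\'c and \v{S}ebek \cite{MSS} obtained both kinds of limit theorem for simple random walks on groups. The dependence on the transition probabilities was taken up by Gilch \cite{Gi}. He proved that the asymptotic capacity is real-analytic for a natural class of walks on free products of graphs, and he closed his paper with two questions. Is it real-analytic for nearest neighbour or finite range walks on $\Z^d$? On which finitely generated groups is it real-analytic in terms of measures of fixed finite support?

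The proof in \cite{Gi} rests on regeneration times with exponential moments. Analyticity of drift and entropy on hyperbolic groups (Gou\"ezel \cite{Go}) likewise comes from an exponential loss of memory. No such mechanism is available on a general group. Already on $\Z^d$, the probability that two walks meet after time $n$ decays only polynomially. Our main result shows that exponential decay is not needed.

Let $S\subset\Gamma$ be a finite set which generates $\Gamma$ as a group; it need not be symmetric. Write $\calP(S)$ for the open simplex of probability measures with support $S$. The \emph{mean} of $\mu\in\calP(S)$ is the linear form
$$
v(\mu):\Hom(\Gamma,\R)\to\R,\qquad \varphi\mapsto\sum_{s\in S}\mu(s)\varphi(s).
$$
On $\Z^d$ this is the usual mean vector. We call $\mu$ \emph{centred} if $v(\mu)=0$. Symmetric measures are centred. For a linear form $v$ let
$$
\calP_v(S):=\{\mu\in\calP(S)\mid v(\mu)=rv\text{ for some }r>0\},
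$$
which is an open subset of an affine space.

\begin{theorem}\label{th:groups}
Let $\Gamma$ be any finitely generated group and $S$ a finite generating set.
\begin{enumerate}
\item[(i)] The function $\cc$ is real-analytic on $\calP_v(S)$ for every $v$. In particular, it is real-analytic on the centred measures and on the symmetric measures in $\calP(S)$.
\item[(ii)] If $\Gamma$ is non-amenable or has finite abelianization, then $\cc$ is real-analytic on all of $\calP(S)$.
\end{enumerate}
\end{theorem}

There is also a version without any moment assumption (Proposition \ref{prop:general}). In the directions not covered by Theorem \ref{th:groups}, volume growth still gives smoothness:

\begin{theorem}\label{th:smooth}
Suppose that the balls of radius $n$ in $\Gamma$ have at least $\kappa n^D$ elements for some $\kappa>0$ and some integer $D\ge5$. Then $\cc$ is of class $C^{D-5}$ on $\calP(S)$. If $\Gamma$ has superpolynomial growth, then $\cc$ is of class $C^\infty$.
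\end{theorem}

Our third result answers the question for $\Z^d$. It shows that Theorem \ref{th:groups}(ii) does not extend to all groups, and that the exponent in Theorem \ref{th:smooth} is optimal.

\begin{theorem}\label{th:Zd}
Let $S$ be a finite generating set of $\Z^d$ and $\mu\in\calP(S)$.
\begin{enumerate}
\item[(i)] If $d\le3$, then $\cc(\mu)=0$.
\item[(ii)] If $d\ge4$, then $\cc$ is real-analytic on a neighbourhood of $\mu$ in $\calP(S)$ if and only if $\mu$ is not centred.
\item[(iii)] If $d=4$ and $\mu$ is centred, then $\cc(\mu)=0$, while $\cc(\nu)\ge\kappa/\log(1/|v(\nu)|)$ for some $\kappa>0$ and all non-centred $\nu\in\calP(S)$ close to $\mu$.
\item[(iv)] If $d\ge5$ and $\mu$ is centred, then $\cc$ is not of class $C^{d-4}$ on any neighbourhood of $\mu$.
\end{enumerate}
\end{theorem}

Thus Gilch's first question is settled completely. The second is settled on all groups for centred walks, and on all groups except the amenable ones with infinite abelianization for arbitrary walks. What remains is described in Subsection \ref{subsec:open}.

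The idea behind Theorem \ref{th:groups} is to separate the two roles of $\mu$. We let $\mu$ generate the range and let a second measure $\nu$ define the capacity. An energy estimate shows that the resulting function $\cc(\mu,\nu)$ is analytic in $\nu$, uniformly in $\mu$. The dependence on $\mu$ never has to be estimated, because $\cc(\mu,\nu)=\cc(\nu,\mu)$. Bernstein's theorem on separately analytic functions \cite{Be,Si} then gives joint analyticity.

Several ingredients have precedents. The symmetry comes from writing $\cc$ as the asymptotic volume of a product of two ranges; for simple random walk on $\Z^d$ this formula is in Asselah, Okada, Schapira and Sousi \cite{AOSS}. Lemma \ref{lem:form} is a form of the sector condition for centred walks, see Mathieu \cite{Ma}. The use of adjoint equilibrium potentials follows Gaudilli\`ere and Landim \cite{GL}. Joint regeneration levels are borrowed from random walks in random environment \cite{RS}. The dichotomy between $d\le3$ and $d\ge4$ for intersections of walks with drift appears in \cite{SSSWX}. Proposition \ref{prop:asymp} is close in spirit to the intersection asymptotics for symmetric walks in \cite[Theorem C]{Sch}.

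Section \ref{sec:prelim} contains two formulas for $\cc$. Theorem \ref{th:groups} is proved in Section \ref{sec:groups}. Section \ref{sec:drift} treats non-centred walks on $\Z^d$. In Section \ref{sec:sing} we prove Theorem \ref{th:smooth} and complete the proof of Theorem \ref{th:Zd}. Throughout, $C$, $\kappa$ and $\alpha$ denote positive constants which may change from line to line.

\section{Random Walks on Groups}\label{sec:prelim}

\subsection{The Capacity of the Range for Two Measures}

Extend the walk to all times $i\in\Z$ by $X_0=e$ and $X_i=X_{i-1}\xi_i$, with $(\xi_i)_{i\in\Z}$ i.i.d.\ of law $\mu$. Let $(Y_j)$ be an independent walk from $e$ with step distribution $\nu$. For an interval $J$ we write $XJ:=\{X_i\mid i\in J\}$, and similarly for $Y$. The set function $\Capa_\nu$ is subadditive and invariant under left translations. Hence Kingman's theorem gives, almost surely,
$$
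\cc(\mu,\nu):=\lim_{m\to\infty}\frac{\Capa_\nu(X[0,m))}{m}=\lim_{m\to\infty}\frac{\E\,\Capa_\nu(X[0,m))}{m}=\inf_{m\ge1}\frac{\E\,\Capa_\nu(X[0,m))}{m}.
$$
We have $\cc(\mu)=\cc(\mu,\mu)$.

\begin{lemma}\label{lem:sym}
For all probability measures $\mu,\nu$ on $\Gamma$,
\begin{equation}\label{equ:sym}
\cc(\mu,\nu)=\inf_{m,n\ge1}\frac{\E\bigl|X[0,m)\,Y[0,n)^{-1}\bigr|}{mn}=\cc(\nu,\mu).
\end{equation}
\end{lemma}
\begin{proof}
Let $A$ be finite. An element $g$ lies in $A\,Y[0,n)^{-1}$ if and only if $gY[0,n)$ meets $A$. Classify these $g$ by the last time $k<n$ with $gY_k\in A$ and by the point $x=gY_k$. The pair $(k,x)$ determines $g$, and it occurs if and only if $xY_k^{-1}Y_j\notin A$ for $k<j<n$. Therefore
$$
\frac1n\E\bigl|A\,Y[0,n)^{-1}\bigr|=\frac1n\sum_{k=0}^{n-1}\sum_{x\in A}\P^\nu_x[\tau_A>k].
$$
The right hand side decreases to $\Capa_\nu(A)$. Taking $A=X[0,m)$ proves the first equality. The second holds because $|AB^{-1}|=|BA^{-1}|$.
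\end{proof}

For $t\in(0,1]$ let $\mu^{(t)}:=t\mu+(1-t)\one_e$. Conditioning on the first step gives $\Capa_{\mu^{(t)}}=t\,\Capa_\mu$. Applying this on both sides of \eqref{equ:sym} we obtain
\begin{equation}\label{equ:lazy}
\cc(\mu^{(t)})=t^2\,\cc(\mu).
\end{equation}
If $e\notin S$, then $(t,\mu)\mapsto\mu^{(t)}$ is a bianalytic map from $(0,1)\times\calP(S)$ onto $\calP(S\cup\{e\})$, and $v(\mu^{(t)})=tv(\mu)$. So in questions of regularity we may assume that $e\in S$.

\subsection{A Non-Intersection Formula}

Now take $\nu=\mu$, and write $\P_\mu$ for the law of $(X,Y)$ when the measure needs to be specified. Define
$$
\calA_n:=\bigl\{X_i\ne e\text{ for }1\le i\le n,\ \ Y_j\ne X_i\text{ for }1\le j\le n,\ |i|\le n\bigr\},\qquad\calA_\infty:=\bigcap_{n\ge0}\calA_n.
$$
The following formula is classical, compare with \cite{JO}.

\begin{lemma}\label{lem:nonint}
$\cc(\mu)=\P_\mu[\calA_\infty]$.
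\end{lemma}
\begin{proof}
Count each point of $\mathbf R_n$ at the time $k$ of its last visit, and translate by $X_k^{-1}$:
$$
\E\,\Capa_\mu(\mathbf R_n)=\sum_{k=0}^n\P\bigl[e\notin X[1,n-k],\ Y[1,\infty)\cap X[-k,n-k]=\emptyset\bigr].
$$
The summands tend to $\P[\calA_\infty]$ as $\min\{k,n-k\}\to\infty$.
\end{proof}

\section{Analyticity of the Asymptotic Capacity on Groups}\label{sec:groups}

\subsection{Uniform Bounds for Capacities}

We work in the complex Hilbert space $\ell^2(\Gamma)$. The operators $T_gf(x):=f(xg)$ form a unitary representation of $\Gamma$. For summable $\delta:\Gamma\to\C$ put $P_\delta:=\sum_s\delta(s)T_s$. The Dirichlet form of a probability measure $\mu$ is
$$
\calE_\mu(f):=\Re\langle(I-P_\mu)f,f\rangle=\frac12\sum_s\mu(s)\|T_sf-f\|^2 .
$$
Let $\|\delta\|_\mu\in[0,\infty]$ be the least constant such that
$$
|\langle P_\delta f,f'\rangle|\le\|\delta\|_\mu\,\calE_\mu(f)^{1/2}\calE_\mu(f')^{1/2}\qquad\text{for all }f,f'\in\ell^2(\Gamma).
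$$
If the support of $\mu$ generates $\Gamma$, then writing $g$ as a word in the support and its inverses gives
\begin{equation}\label{equ:word}
\|T_gf-f\|^2\le C_g\,\calE_\mu(f)\qquad\text{for every }g\in\Gamma .
\end{equation}

\begin{lemma}\label{lem:form}
Suppose that the support of $\mu$ generates $\Gamma$. Let $\delta:\Gamma\to\R$ have finite support and $\sum_s\delta(s)=0$. Then $\|\delta\|_\mu<\infty$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\sum_s\delta(s)\varphi(s)=0$ for all $\varphi\in\Hom(\Gamma,\R)$;
\item[(b)] $\Gamma$ is non-amenable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $J\subset\R[\Gamma]$ be the span of the elements $g-e$, $g\in\Gamma$. Then $\delta\in J$, and $J^2$ is spanned by the products $(g-e)(h-e)$. Let $\lambda$ be a linear form on $J$ which vanishes on $J^2$. Since
$$
gh-e=(g-e)+(h-e)+(g-e)(h-e),
$$
the map $\varphi(g):=\lambda(g-e)$ is a homomorphism. Hence $\lambda(\delta)=\sum_s\delta(s)\varphi(s)=0$. As $\lambda$ was arbitrary, $\delta\in J^2$. It remains to apply \eqref{equ:word} to
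$$
\langle(T_g-I)(T_h-I)f,f'\rangle=\langle(T_h-I)f,(T_{g^{-1}}-I)f'\rangle .
$$

(b) Kesten's criterion \cite{Ke}, applied to the symmetrization of $\mu$, gives $\calE_\mu(f)\ge\kappa\|f\|^2$. The operator $P_\delta$ is bounded.
\end{proof}

The point of the next proposition is that the complex neighbourhood does not depend on the set $A$. Let $U:=\{z\in\C^k\mid\max_i|z_i|<2\}$.

\begin{proposition}\label{prop:cap}
Let $\mu$ be any probability measure on $\Gamma$ and let $A\subset\Gamma$ be finite.
\begin{enumerate}
\item[(i)] If $\nu$ is a probability measure with $\|\nu-\mu\|_\mu\le\frac12$, then $\Capa_\nu(A)\le2\,\Capa_\mu(A)$.
\item[(ii)] Let $\mu_z:=\mu+\sum_{i=1}^kz_i\delta_i$ with summable $\delta_i$. Suppose that $\|\mu_z-\mu\|_\mu\le\frac12$ for $z\in U$, and that $\mu_z$ is a probability measure for $z\in[-1,1]^k$. Then $z\mapsto\Capa_{\mu_z}(A)$ extends to a holomorphic function on $U$ of modulus at most $2\,\Capa_\mu(A)$.
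\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\lambda>0$ and put $N(f)^2:=\calE_\mu(f)+\lambda\|f\|^2$. For summable $\zeta:\Gamma\to\C$ with $\|\zeta-\mu\|_\mu\le\frac12$ let $M_\zeta:=(1+\lambda)I-P_\zeta$. Then
\begin{equation}\label{equ:coercive}
\Re\langle M_\zeta f,f\rangle\ge\tfrac12N(f)^2\ge\tfrac\lambda2\|f\|^2 .
\end{equation}
So the compression of $M_\zeta$ to $\ell^2(\Gamma\setminus A)$ is invertible. Consequently there is a unique $h_\zeta\in\ell^2(\Gamma)$ with $h_\zeta=1$ on $A$ and $M_\zeta h_\zeta=0$ off $A$, and $h_{\mu_z}$ is holomorphic in $z\in U$. Set
$$
C_\zeta:=\sum_{x\in A}M_\zeta h_\zeta(x).
$$
Then $C_\zeta=\langle M_\zeta h_\zeta,f\rangle$ for every $f\in\ell^2(\Gamma)$ which equals $1$ on $A$. Taking $f=h_\zeta$ and using \eqref{equ:coercive}, we get $N(h_\zeta)^2\le2|C_\zeta|$.

In the same way there is a real function $h^*\in\ell^2(\Gamma)$ with $h^*=1$ on $A$ and $M_\mu^*h^*=0$ off $A$. Since $h_\zeta=h^*$ on $A$,
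$$
\langle M_\mu h_\zeta,h^*\rangle=\langle h_\zeta,M_\mu^*h^*\rangle=\langle h^*,M_\mu^*h^*\rangle=N(h^*)^2 .
$$
For $\zeta=\mu$ this says that $C_\mu=N(h^*)^2$. For general $\zeta$ it gives
$$
C_\zeta=\langle M_\zeta h_\zeta,h^*\rangle=C_\mu-\langle P_{\zeta-\mu}h_\zeta,h^*\rangle .
$$
Hence $|C_\zeta|\le C_\mu+\frac12(2|C_\zeta|)^{1/2}C_\mu^{1/2}$, which forces
\begin{equation}\label{equ:two}
|C_\zeta|\le2C_\mu .
\end{equation}

Suppose now that $\zeta=\nu$ is a probability measure, and let $\tau^0_A$ be the first time $n\ge0$ at which the $\nu$-walk is in $A$. The function $x\mapsto\E^\nu_x[(1+\lambda)^{-\tau_A^0}]$ is bounded by $\sum_n(1+\lambda)^{-n}P_\nu^n\one_A\in\ell^2(\Gamma)$ and solves the equations for $h_\nu$. It therefore equals $h_\nu$, and
$$
C_\nu=(1+\lambda)\sum_{x\in A}\Bigl(1-\E^\nu_x\bigl[(1+\lambda)^{-\tau_A}\bigr]\Bigr)\xrightarrow{\ \lambda\downarrow0\ }\Capa_\nu(A).
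$$
Together with \eqref{equ:two} this proves (i). For (ii), the holomorphic functions $z\mapsto C_{\mu_z}$, $0<\lambda\le1$, are uniformly bounded on $U$ and converge on $[-1,1]^k$ as $\lambda\downarrow0$. By the theorems of Montel and Vitali they converge on $U$ to a holomorphic function, and \eqref{equ:two} passes to the limit.
\end{proof}

\begin{corollary}\label{cor:compare}
If $\mu$ and $\nu$ have finite generating supports and $v(\mu)=v(\nu)$, then $\cc(\mu)=0$ implies $\cc(\nu)=0$.
\end{corollary}
\begin{proof}
By \eqref{equ:word} the Dirichlet forms of the measures $(1-t)\mu+t\nu$, $t\in[0,1]$, are uniformly comparable. So by Lemma \ref{lem:form}(a) we can pass from $\mu$ to $\nu$ in finitely many steps to which Proposition \ref{prop:cap}(i) applies. Thus $\Capa_\nu\le C\,\Capa_\mu$, and Lemma \ref{lem:sym} gives $\cc(\nu,\nu)\le C\cc(\nu,\mu)=C\cc(\mu,\nu)\le C^2\cc(\mu,\mu)$.
\end{proof}

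\subsection{From Separate to Joint Analyticity}

We need the following case of Bernstein's theorem \cite{Be,Si}. Its proof is short, so we include it.

\begin{lemma}\label{lem:bernstein}
Let $f:[-1,1]^k\times[-1,1]^k\to\C$. Suppose that for every $x\in[-1,1]^k$ the functions $f(x,\cdot)$ and $f(\cdot,x)$ extend holomorphically to $U$ with modulus at most $M$. Then $f$ is real-analytic on $(-1,1)^{2k}$.
\end{lemma}
\begin{proof}
By Cauchy's estimates $f$ is uniformly Lipschitz in each variable, hence continuous. Consider the periodic function $F(s,t):=f(\cos s,\cos t)$, where the cosine acts coordinatewise, and its Fourier coefficients $\widehat F(a,b)$, $a,b\in\Z^k$. Since $\cosh1<2$, we may keep $t$ real and shift each $s_j$ by $\pm\mathrm i$ in the integral for $\widehat F(a,b)$. This gives $|\widehat F(a,b)|\le Me^{-|a|_1}$. Likewise $|\widehat F(a,b)|\le Me^{-|b|_1}$. Therefore $|\widehat F(a,b)|\le Me^{-(|a|_1+|b|_1)/2}$, and $F$ is real-analytic. Finally, $\arccos$ is real-analytic on $(-1,1)$.
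\end{proof}

\begin{proposition}\label{prop:general}
Let $\mu$ be any probability measure on $\Gamma$, and let $\delta_1,\dots,\delta_k$ be summable with $\|\delta_i\|_\mu<\infty$. Suppose that $\mu_x:=\mu+\sum_ix_i\delta_i$ is a probability measure for all small $x\in\R^k$. Then $x\mapsto\cc(\mu_x)$ is real-analytic near $0$.
\end{proposition}
\begin{proof}
After multiplying the $\delta_i$ by a small constant, the hypotheses of Proposition \ref{prop:cap}(ii) hold. Put $f(x,y):=\cc(\mu_x,\mu_y)$ for $x,y\in[-1,1]^k$, and fix $x$. The function
$$
y\mapsto\frac1m\sum_{A}\P_{\mu_x}\bigl[X[0,m)=A\bigr]\,\Capa_{\mu_y}(A)
$$
extends holomorphically to $U$. The extension has modulus at most $2$, because $\Capa_\mu(A)\le|A|\le m$ for the sets which occur. As $m\to\infty$ these functions converge to $f(x,\cdot)$ on $[-1,1]^k$. So $f(x,\cdot)$ extends holomorphically to $U$ with the same bound. By Lemma \ref{lem:sym} we have $f(\cdot,x)=f(x,\cdot)$. Lemma \ref{lem:bernstein} now shows that $f$ is real-analytic, and hence so is $x\mapsto f(x,x)$.
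\end{proof}

\begin{remark}
Let $\mu$ be symmetric with arbitrary support. If $\delta$ is real and symmetric with $\sum_s\delta(s)=0$ and $|\delta|\le C\mu$, then $\langle P_\delta f,f'\rangle=-\frac12\sum_s\delta(s)\langle T_sf-f,T_sf'-f'\rangle$, and so $\|\delta\|_\mu\le C$. Thus Proposition \ref{prop:general} also covers heavy-tailed walks.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:groups}]
By Proposition \ref{prop:general} and Lemma \ref{lem:form}(b), $\cc$ is real-analytic on $\calP(S)$ if $\Gamma$ is non-amenable. By Lemma \ref{lem:form}(a), on every group it is real-analytic on each fibre $\{\mu\in\calP(S)\mid v(\mu)=v\}$. This proves (i) for $v=0$. It also completes (ii), since $\Hom(\Gamma,\R)=0$ when the abelianization is finite.

Let now $v\ne0$ and $\mu_0\in\calP_v(S)$. We may assume that $v(\mu_0)=v$. For $\mu\in\calP_v(S)$ near $\mu_0$ write $v(\mu)=r(\mu)v$ and put $t:=1/(2r(\mu))$. Then $\mu\mapsto\mu^{(t)}$ is an analytic map into the fibre of $\calP(S\cup\{e\})$ over $v/2$. By \eqref{equ:lazy}, $\cc(\mu)=4r(\mu)^2\,\cc(\mu^{(t)})$ is real-analytic.
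\end{proof}

\section{Non-Centred Random Walks on $\Z^d$}\label{sec:drift}

Theorem \ref{th:groups} does not allow the direction of the mean to vary. In this section we remove that restriction on $\Z^d$.

Fix $\mu\in\calP(S)$ with $v:=v(\mu)\ne0$. Let $\varphi:\Z^d\to\Z$ be a coordinate map, or its negative, with $\varphi(v)>0$. We call $\varphi(x)$ the \emph{level} of $x$. Put $\Lambda:=\ker\varphi\cong\Z^{d-1}$ and $r:=\max_S|\varphi|$, and fix $s_+\in S$ with $\varphi(s_+)>0$. Let
$$
\calU_\varepsilon:=\Bigl\{\zeta\in\C^S\Bigm|\sum_s\zeta(s)=1,\ |\zeta(s)-\mu(s)|<\varepsilon\mu(s)\text{ for all }s\in S\Bigr\}.
$$
For small $\varepsilon$ the real points $\nu$ of $\calU_\varepsilon$ lie in $\calP(S)$ and satisfy $\varphi(v(\nu))>\varphi(v)/2$. The probabilistic statements below hold for each of them.

\subsection{Joint Regeneration}

A pair $(m,n)$ of positive integers is a \emph{cut} at level $\ell$ if $\varphi(X_m)=\varphi(Y_n)=\ell$ and
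$$
\varphi(X_i)<\ell\iff i<m\quad(i\in\Z),\qquad\varphi(Y_j)<\ell\iff j<n\quad(j\ge0).
$$
Cuts have positive levels and are ordered by them. Denote them by $(m_1,n_1),(m_2,n_2),\dots$ The event
$$
\calD:=\{\varphi(X_i)\ge0\text{ and }\varphi(Y_i)\ge0\text{ for all }i\ge0\}
$$
has positive probability, because $\varphi(v)>0$.

\begin{lemma}\label{lem:cut}
Almost surely there is a cut, and $m_1+n_1$ has an exponential moment.
\end{lemma}
\begin{proof}
Consider two starting levels which differ by less than $r$. There are two finite paths with steps in $S$ from these levels which end at a common level, strictly above all their earlier levels. Indeed, $\varphi(S)$ generates $\Z$, so we can first make the levels equal and then append many steps $s_+$ to both paths. Fix such paths for each of the finitely many differences, all of length at most $b$.

First reveal $(X_i)_{i\le0}$, and then reveal the two walks step by step. Let $H$ denote the highest level seen so far. Its initial value has an exponential moment. A \emph{trial} consists of three stages.
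\begin{enumerate}
\item Run each walk until its level exceeds the value of $H$ at the start of the trial.
\item Run the walks for the lengths of the paths fixed above. The trial fails unless both walks follow these paths.
\item The walks are now at a common level $\ell$. Run them simultaneously. The trial fails as soon as one of them is below level $\ell$.
\end{enumerate}
After a failure we start a new trial. A trial which never fails produces a cut at level at most $H+r+rb$, where $H$ is taken at its start. Given the past, this happens with probability at least some $\kappa>0$.

A failed trial raises $H$ by $\Delta H\le r+rb+rt$, where $t$ is the duration of stage (3). Given the past, the probability of failing in stage (3) with $t=k$ is at most $2\P[\varphi(X_k)<0]$, which decays exponentially in $k$. Hence, for small $\alpha>0$,
$$
\E\bigl[e^{\alpha\Delta H}\one_{\text{failure}}\bigm|\text{past}\bigr]\le1-\kappa/2 .
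$$
Summing over the number of failed trials shows that the level $\ell_1$ of the first cut has an exponential moment. Finally, $m_1>k$ implies $\varphi(X_k)<\ell_1$, so that
$$
\P[m_1>k]\le\P[\ell_1>k\varphi(v)/2]+\P[\varphi(X_k)<k\varphi(v)/2].
$$
Both terms decay exponentially. The same argument applies to $n_1$.
\end{proof}

A \emph{bridge} is a pair $\beta=(\gamma,\gamma')$ of finite paths from $0$ with steps in $S$ which end at the same level $\ell\ge1$ and have all their other levels in $[0,\ell)$. A \emph{block} is a bridge which is not the concatenation of two bridges. Let $|\beta|$ be the total number of steps of $\beta$, and let $w_\zeta(\beta)$ be the product of $\zeta(s)$ over all these steps. Let $\Delta\beta\in\Lambda$ be the endpoint of $\gamma'$ minus the endpoint of $\gamma$.

If $(m,n)$ is a cut, then the earlier cuts are determined by $(X_i)_{i\le m}$ and $(Y_j)_{j\le n}$. So $\{(m_1,n_1)=(m,n)\}$ is the intersection of an event determined by these variables with the event $\calD$ for the walks shifted by $(m,n)$. It follows that the shifted walks after the first cut are independent of the past and have law $\P[\,\cdot\mid\calD]$.

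The later cuts are the cuts of the shifted walks, defined without reference to negative times. Dropping the negative times can only create more cuts, so Lemma \ref{lem:cut} applies to them as well. By iteration there are infinitely many cuts, and the pieces between consecutive cuts are i.i.d.\ blocks. A given block $\beta$ has probability $w_\mu(\beta)\P[\calD]/\P[\calD]=w_\mu(\beta)$, and
\begin{equation}\label{equ:blocks}
\sum_{\beta\text{ block}}w_\mu(\beta)\,e^{\alpha|\beta|}<\infty\qquad\text{for some }\alpha>0 .
\end{equation}

In particular, $Z_k:=Y_{n_k}-X_{m_k}$, $k\ge1$, is a random walk on $\Lambda$. Its step distribution is $q_\mu$, where
$$
q_\zeta(z):=\sum_{\beta\text{ block}:\ \Delta\beta=z}w_\zeta(\beta).
$$
Exchanging $\gamma$ and $\gamma'$ shows that $q_\zeta$ is symmetric. Moreover, the support of $q_\mu$ generates $\Lambda$. To see this, write $z\in\Lambda$ as the difference of the endpoints of two paths with steps in $S$. Adding the same large number of steps $s_+$ at both ends of both paths gives a bridge $\beta$ with $\Delta\beta=z$, and every bridge is a concatenation of blocks.

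Say that a block $(\gamma,\gamma')$ \emph{collides from} $z\in\Lambda$ if $\gamma$ and $z+\gamma'$, without their last points, have a common point. Let $u_\mu(z)$ be the probability, given $Z_1=z$, that for no $k\ge1$ the $k$-th block collides from $Z_k$. Let $W:=Z_1$ if
$$
0\notin X[1,m_1)\quad\text{and}\quad Y[1,n_1)\cap X(-\infty,m_1)=\emptyset ,
$$
and let $W:=\dagger$ otherwise. Put $a_\mu(z):=\P_\mu[W=z]$ for $z\in\Lambda$. Different pieces of the decomposition occupy disjoint sets of levels, so Lemma \ref{lem:nonint} becomes
\begin{equation}\label{equ:au}
\cc(\mu)=\sum_{z\in\Lambda}a_\mu(z)\,u_\mu(z).
\end{equation}

\subsection{Analyticity of the Two Factors}

\begin{lemma}\label{lem:a}
For small $\varepsilon$, the map $\nu\mapsto a_\nu$ extends holomorphically from the real points of $\calU_\varepsilon$ to a map $\calU_\varepsilon\to\ell^1(\Lambda)$.
\end{lemma}
\begin{proof}
Put $\eta:=\varphi(v)/(4r)$. Define $W_N$ in the same way as $W$, but using only $(X_i)_{|i|\le N}$ and $(Y_j)_{0\le j\le N}$, and allowing only cuts with $m+n\le\eta N$. Set $W_N:=\dagger$ if there is no such cut. Suppose that $m_1+n_1\le\eta N$ and that
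$$
\varphi(X_i),\ \varphi(Y_i),\ -\varphi(X_{-i})>r\eta N\qquad\text{for all }i\ge N .
$$
During their first $\eta N$ steps the walks have levels in $[-r\eta N,r\eta N]$. Hence the omitted times affect neither the allowed cuts nor the intersections, and $W_N=W$. By Lemma \ref{lem:cut} and Hoeffding's inequality, $\P_\nu[W_N\ne W]$ thus decays exponentially in $N$ for each real $\nu\in\calU_\varepsilon$.

The function $a^N_\nu(z):=\P_\nu[W_N=z]$ is an $\ell^1(\Lambda)$-valued polynomial in $\nu$. Since $W_N$ and $W_{N+1}$ are determined by $3(N+1)$ steps,
$$
\|a^{N+1}_\zeta-a^N_\zeta\|_1\le2(1+\varepsilon)^{3(N+1)}\,\P_\mu[W_{N+1}\ne W_N]\qquad\text{for }\zeta\in\calU_\varepsilon .
$$
For small $\varepsilon$ this is summable. So $a^N_\zeta$ converges uniformly on $\calU_\varepsilon$, and the limit equals $a_\nu$ at real points.
\end{proof}

\begin{proposition}\label{prop:drift}
Let $v(\mu)\ne0$. If $d\le3$, then $\cc(\mu)=0$. If $d\ge4$, then $\cc$ is real-analytic near $\mu$.
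\end{proposition}
\begin{proof}
For $d\le3$, the walk $(Z_k)$ is symmetric and irreducible with finite variance on a lattice of rank at most $2$. It therefore visits $0$ almost surely, and every block collides from $0$. Hence $u_\mu=0$, and $\cc(\mu)=0$ by \eqref{equ:au}.

Let $d\ge4$. By \eqref{equ:au} and Lemma \ref{lem:a} it suffices to extend $\nu\mapsto u_\nu\in\ell^\infty(\Lambda)$ holomorphically. Define
$$
K_\zeta f(z):=\sum_{\beta\text{ block}}w_\zeta(\beta)\,\one\{\beta\text{ collides from }z\}\,f(z+\Delta\beta).
$$
A block $\beta$ collides from at most $|\beta|^2$ points. So the term of $\beta$ is an operator $\ell^\infty(\Lambda)\to\ell^1(\Lambda)$ of finite rank and of norm at most $|\beta|^2|w_\zeta(\beta)|$. By \eqref{equ:blocks}, for small $\varepsilon$ the operators $K_\zeta:\ell^\infty\to\ell^1$ are compact and holomorphic in $\zeta\in\calU_\varepsilon$.

For the same reason $q_\zeta$ is holomorphic with values in $\ell^1(\Lambda,1+|z|^2)$. The identity $\sum_zq_\zeta(z)=1$ holds for real $\zeta$, hence for all $\zeta\in\calU_\varepsilon$. For $t\in[-\pi,\pi]^{d-1}$ put
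$$
\chi_\zeta(t):=\sum_zq_\zeta(z)\bigl(1-\cos(t\cdot z)\bigr).
$$
Then $\chi_\mu(t)\ge\kappa|t|^2$, because the support of $q_\mu$ generates $\Lambda$. Also $|\chi_\zeta(t)-\chi_\mu(t)|\le C|\zeta-\mu|\,|t|^2$. Since $d-1\ge3$, after decreasing $\varepsilon$ the map $\zeta\mapsto1/\chi_\zeta$ is holomorphic with values in $L^1$. Thus convolution with
$$
g_\zeta(z):=(2\pi)^{1-d}\int_{[-\pi,\pi]^{d-1}}\frac{e^{\mathrm it\cdot z}}{\chi_\zeta(t)}\,dt
$$
is a holomorphic family of bounded operators $G_\zeta:\ell^1\to\ell^\infty$.

For real $\nu$ the function $g_\nu$ is the Green function of $(Z_k)$, since $q_\nu$ is symmetric. It vanishes at infinity. Given $Z_1=z$, the expected number of colliding blocks is $G_\nu K_\nu\one(z)<\infty$. Decomposing according to the last colliding block gives $\one-u_\nu=G_\nu K_\nu u_\nu$, that is,
\begin{equation}\label{equ:fredholm}
(I+G_\nu K_\nu)\,u_\nu=\one .
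\end{equation}

We claim that $I+G_\mu K_\mu$ is injective on $\ell^\infty(\Lambda)$. Suppose that $f=-G_\mu K_\mu f$. Then $f$ vanishes at infinity, since $K_\mu f\in\ell^1$. Let $Q$ be the transition operator of $(Z_k)$. Applying $I-Q$ gives $f=(Q-K_\mu)f$. The entries of $Q-K_\mu$ lie between $0$ and those of $Q$. Hence $|f|\le Q^n|f|$ for all $n$, and $Q^n|f|\to0$ pointwise by transience. So $f=0$.

By the Fredholm alternative $I+G_\mu K_\mu$ is invertible. Therefore $(I+G_\zeta K_\zeta)^{-1}\one$ is holomorphic near $\mu$. By \eqref{equ:fredholm} it equals $u_\nu$ at real points.
\end{proof}

\section{Smoothness and the Singularity at Zero Mean}\label{sec:sing}

By \eqref{equ:lazy} we may assume throughout this section that $e\in S$. Put $b_n(\mu):=\P_\mu[\calA_{n-1}\setminus\calA_n]$. This is a polynomial in $\mu$, because the event is determined by $3n$ steps. Lemma \ref{lem:nonint} gives
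\begin{equation}\label{equ:series}
\cc(\mu)=1-\sum_{n\ge1}b_n(\mu).
\end{equation}

\subsection{Smoothness}

Assume that balls of radius $n$ have at least $\kappa n^D$ elements. Then the Nash inequality
$$
\|f\|_2^{2+4/D}\le C\,\calE_\mu(f)\,\|f\|_1^{4/D}
$$
holds for finitely supported $f$, see \cite{CS} and \cite[Chapter VI]{VSC}. The constant is uniform on compact subsets of $\calP(S)$. Moreover,
$$
\|f\|_2^2-\|P_\mu f\|_2^2=\frac12\sum_{s,t}\mu(s)\mu(t)\|T_sf-T_tf\|_2^2\ge2\mu(e)\,\calE_\mu(f).
$$
So $y_n:=\|\mu^{*n}\|_2^2=\|P_\mu^n\one_e\|_2^2$ satisfies $y_{n+1}\le y_n-\kappa y_n^{1+2/D}$. By Cauchy--Schwarz $\|\mu^{*2n}\|_\infty\le y_n$, and we recover Varopoulos' bound
\begin{equation}\label{equ:heat}
\|\mu^{*n}\|_\infty\le C(1+n)^{-D/2}.
\end{equation}

For $p=(i,j)\in\Z^2$ write $\|p\|:=\max\{|i|,|j|\}$, and let $I_n:=\{(i,j)\mid j\ge1,\ \|(i,j)\|=n\}$. This set has $4n-1$ elements. On $\calA_{n-1}\setminus\calA_n$, either $X_n=e$ or $X_i=Y_j$ for some $(i,j)\in I_n$. Each of these events has probability at most $\|\mu^{*n}\|_\infty$. Hence
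\begin{equation}\label{equ:bn}
b_n(\mu)\le Cn^{1-D/2}.
\end{equation}
Both \eqref{equ:heat} and \eqref{equ:bn} hold uniformly on compact subsets of $\calP(S)$.

\begin{proof}[Proof of Theorem \ref{th:smooth}]
Let $\zeta\in\C^S$ satisfy $\sum_s\zeta(s)=1$ and $|\zeta(s)-\mu(s)|\le\mu(s)/\sqrt n$. Then $b_n(\zeta)=\E_\mu[L\one_{\calA_{n-1}\setminus\calA_n}]$, where $L$ is the product of the ratios $\zeta(s)/\mu(s)$ over the $3n$ relevant steps. For $p\ge2$ and $|w|\le1$ we have $|1+w|^p\le1+p\Re w+C_p|w|^2$. Since $\zeta/\mu-1$ has mean zero under $\mu$, it follows that $\E_\mu|L|^p\le(1+C_p/n)^{3n}\le e^{3C_p}$.

H\"older's inequality now gives $|b_n(\zeta)|\le C_p'\,b_n(\mu)^{1-1/p}$. By Cauchy's estimates and \eqref{equ:bn}, the derivatives of order $k$ of $b_n$ along $\calP(S)$ are
$$
O\bigl(n^{k/2+(1-D/2)(1-1/p)}\bigr),
$$
uniformly on compact sets. For $k\le D-5$ and large $p$ this is summable, so \eqref{equ:series} may be differentiated $D-5$ times term by term. In the superpolynomial case every $D$ is allowed.
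\end{proof}

From now on $\Gamma=\Z^d$. Consider a sum of $N$ independent steps, each distributed as $\xi$ or as $-\xi'$, where the laws of $\xi$ and $\xi'$ lie in a fixed compact subset of $\calP(S)$. At least half of the steps are of one kind. So \eqref{equ:heat} shows that
\begin{equation}\label{equ:point}
\text{such a sum takes any given value with probability at most }C(1+N)^{-d/2}.
\end{equation}

\subsection{Lower Bounds}

\begin{lemma}\label{lem:lower}
If $d\ge5$, then $\cc>0$ on $\calP(S)$. If $d=4$, then $\cc(\nu)\ge\kappa/\log(1/|v(\nu)|)$ for $0<|v(\nu)|\le\frac12$, uniformly for $\nu$ in compact subsets of $\calP(S)$.
\end{lemma}
\begin{proof}
Extend $Y$ to negative times, and put $B:=\sum_{i,j\in\Z}\P_\nu[X_i=Y_j]$. Let $M$ be the number of solutions of $X_i-Y_j=X_{i'}-Y_{j'}$ with $i,i'\in[0,m)$ and $j,j'\in[0,n)$. Then $\E M\le mnB$, and Cauchy--Schwarz gives $|X[0,m)-Y[0,n)|\ge(mn)^2/M$. By Jensen's inequality and \eqref{equ:sym}, $\cc(\nu)\ge1/B$. For $d\ge5$, \eqref{equ:point} shows that $B<\infty$.

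Let $d=4$ and $v:=v(\nu)$. The variable $V:=Y_j-X_i$ is a sum of $N=|i|+|j|$ bounded independent steps and has mean $(j-i)v$. For $\eta\in\R^4$ we have $\P[V=0]=\E[e^{-\eta\cdot V}]\,\widetilde\P[V=0]$, where $\widetilde\P$ is the measure tilted by $e^{-\eta\cdot V}$. Hoeffding's lemma bounds the first factor by $\exp(-\eta\cdot\E V+C_0N|\eta|^2)$. Choose $\eta:=\E V/(2C_0N)$. This vector is bounded, so \eqref{equ:point} applies to $\widetilde\P$, and
$$
\P[X_i=Y_j]\le CN^{-2}\exp\bigl(-\kappa|v|^2(j-i)^2/N\bigr)\qquad(N\ge1).
$$
Among the pairs with $|i|+|j|=N$ there are $2N+2$ with $|j-i|=N$. Every other value of $j-i$ occurs at most twice. Therefore
$$
B\le1+C\sum_{N\ge1}N^{-2}\Bigl(Ne^{-\kappa|v|^2N}+\min\bigl\{N,\sqrt N/|v|\bigr\}\Bigr)\le C\log\frac1{|v|}.\qedhere
$$
\end{proof}

\subsection{The Singularity in Dimension $d\ge5$}

Let $d\ge5$, and let $\mu$ be centred with covariance matrix $\Sigma$. Let $\varphi$ be the first coordinate and $\sigma^2:=\Sigma_{11}$. We leave the centred measures along the curve
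$$
\mu_\theta(s):=\frac{\mu(s)e^{\theta\varphi(s)}}{M(\theta)},\qquad M(\theta):=\sum_s\mu(s)e^{\theta\varphi(s)}=1+O(|\theta|^2).
$$
Its mean is $v(\mu_\theta)=\theta\,\Sigma e_1+O(\theta^2)$. Let $\mathcal L:=\{(x,y)\in\R^2\mid y>0,\ \max\{|x|,y\}=1\}$, and define
$$
\psi(x,y,t):=\frac{(\det\Sigma)^{-1/2}}{(2\pi(|x|+y))^{d/2}}\exp\Bigl(-\frac{\sigma^2t^2(y-x)^2}{2(|x|+y)}\Bigr),\qquad\Phi(t):=\int_{\mathcal L}\psi(x,y,t),
$$
where the integral is with respect to arc length.

\begin{proposition}\label{prop:asymp}
If $\theta_n\sqrt n\to t\in\R$, then $n^{d/2-1}\,b_n(\mu_{\theta_n})\to\cc(\mu)^2\,\Phi(t)$.
\end{proposition}

One factor $\cc(\mu)$ comes from avoiding intersections near the origin. The other comes from avoiding earlier intersections near the meeting point.

\begin{proof}
All probabilities refer to $\mu_{\theta_n}$. Call $p=(i,j)\in\Z\times\N_0$ a \emph{hit} if $X_i=Y_j$. Order the pairs with $j\ge1$ linearly, first by $\|p\|$ and then within each $I_n$. Away from the two corners of $I_n$, we require the order to increase with $i$ on the side $j=n$, to increase with $j$ on the side $i=n$, and to decrease with $j$ on the side $i=-n$. For $p\in I_n$ let $E_p$ be the event that $p$ is the first hit in this order and that $0\notin X[1,n]$. The events $E_p$ are disjoint subsets of $\calA_{n-1}\setminus\calA_n$, and they cover it up to a subset of $\{X_n=0\}$. Hence
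\begin{equation}\label{equ:first}
b_n(\mu_{\theta_n})=\sum_{p\in I_n}\P[E_p]+O(n^{-d/2}).
\end{equation}

Fix $\varepsilon>0$ and $m\in\N$, and let $n>2m/\varepsilon$. Call $p\in I_n$ \emph{good} if its distance from each of the points $(\pm n,0)$, $(\pm n,n)$, $(0,n)$ is at least $\varepsilon n$. By \eqref{equ:point} the other pairs contribute $O(\varepsilon n^{1-d/2})$ to \eqref{equ:first}. For a good pair $p=(i,j)$ let $F_p$ be the event that
$$
X_{i'}-X_i\ne Y_{j'}-Y_j\quad\text{for all }p'=(i',j')\text{ which precede }p\text{ and satisfy }\|p'-p\|\le m .
$$
Put $E_p':=\{p\text{ is a hit}\}\cap\calA_m\cap F_p$, so that $E_p\subset E_p'$.

\emph{Step 1: $E'_p$ is close to $E_p$.} On $E_p'\setminus E_p$ there is a second hit $p'=(i',j')$ with $m<\|p'\|\le n$ and $\|p'-p\|>m$. Here a return of $X$ to $0$ counts as a hit with $j'=0$. Write
$$
Y_j-X_i=V_1+V_2,\qquad Y_{j'}-X_{i'}=V_1+V_3,
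$$
where $V_1$ collects the steps common to both sums. Then $V_1,V_2,V_3$ are independent. Their numbers of steps satisfy
$$
N_1+N_2\ge n,\qquad N_1+N_3\ge\|p'\|,\qquad N_2+N_3\ge\|p'-p\|.
$$
So the largest of the $N_k$ is at least $n/2$, and the second largest is at least $\frac12\min\{\|p'\|,\|p'-p\|\}$. The probability that both pairs are hits is $\sum_x\P[V_1=x]\,\P[V_2=-x]\,\P[V_3=-x]$. Bound the two factors with the most steps by \eqref{equ:point}, and sum the third over $x$. Summing over $p'$ then gives
$$
\P[E_p'\setminus E_p]\le Cn^{-d/2}\sum_{p'}\min\{\|p'\|,\|p'-p\|\}^{-d/2}\le Cn^{-d/2}\,m^{2-d/2}.
$$

\emph{Step 2: $\P[F_p]=\P[\calA_m]$.} By the choice of the order, $F_p$ is exactly the event $\calA_m$ for the following walks $\widetilde X_a$, $|a|\le m$, and $\widetilde Y_b$, $0\le b\le m$:
\begin{align*}
j=n:&\qquad\widetilde X_a=X_i-X_{i-a},&&\widetilde Y_b=Y_n-Y_{n-b};\\
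i=n:&\qquad\widetilde X_a=Y_j-Y_{j-a},&&\widetilde Y_b=X_n-X_{n-b};\\
i=-n:&\qquad\widetilde X_a=Y_{j+a}-Y_j,&&\widetilde Y_b=X_{-n+b}-X_{-n}.
\end{align*}
In each case these are independent walks with step distribution $\mu_{\theta_n}$.

\emph{Step 3: factorization.} The events $\calA_m$ and $F_p$ depend on disjoint sets of $3m$ steps each. Condition on these steps. Then $Y_j-X_i$ is a sum of independent bounded steps with mean $(j-i)\theta_n\Sigma e_1+O(1)$ and covariance $(|i|+j)\Sigma+o(n)$. By the local central limit theorem, the conditional probability that $p$ is a hit is
$$
n^{-d/2}\bigl(\psi(i/n,j/n,t)+o(1)\bigr),
$$
uniformly in $p$ and in the conditioning. The usual proof by Fourier inversion gives this uniformity: the steps are bounded, and since $0\in S$ we have $|\widehat{\mu_\theta}(u)|\le e^{-\kappa|u|^2}$ on $[-\pi,\pi]^d$ for all small real $\theta$. With Step 2 and $\theta_n\to0$ we obtain
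$$
\P[E'_p]=n^{-d/2}\bigl(\P_\mu[\calA_m]^2\,\psi(i/n,j/n,t)+o(1)\bigr).
$$

Summing over the good pairs and using \eqref{equ:first} and Step 1, we find
$$
\limsup_{n\to\infty}\bigl|n^{d/2-1}b_n(\mu_{\theta_n})-\P_\mu[\calA_m]^2\,\Phi(t)\bigr|\le C\bigl(\varepsilon+m^{2-d/2}\bigr).
$$
Let $\varepsilon\to0$ and $m\to\infty$, and apply Lemma \ref{lem:nonint}.
\end{proof}

To detect the singularity we use the central difference of order $2d$,
$$
\Delta_hf:=\sum_{l=-d}^d(-1)^l\binom{2d}{d+l}f(lh).
$$
It annihilates polynomials of degree less than $2d$, and $|\Delta_hf|\le h^{2d}\sup_{|\theta|\le dh}|f^{(2d)}(\theta)|$. For $f(\theta)=e^{\mathrm iu\theta}$ it equals $(2-2\cos hu)^d$.

\begin{proposition}\label{prop:sing}
For $f(\theta):=\cc(\mu_\theta)$ we have
$$
\lim_{h\downarrow0}\frac{\Delta_hf}{h^{d-4}}=-\cc(\mu)^2\int_0^\infty\rho^{1-d/2}\,\Delta_{\sqrt\rho}\,\Phi\;d\rho\ \in(-\infty,0).
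$$
\end{proposition}
\begin{proof}
Put $f_n(\theta):=b_n(\mu_\theta)$. By \eqref{equ:bn}, $f_n(\theta)\le Cn^{1-d/2}$ for real $|\theta|\le1$. For complex $\theta$ with $|\theta|\le\kappa/\sqrt n$ we have
$$
|\mu_\theta(s)|=\mu_{\Re\theta}(s)\,\frac{M(\Re\theta)}{|M(\theta)|}\le(1+C/n)\,\mu_{\Re\theta}(s).
$$
Hence $|f_n(\theta)|\le Cf_n(\Re\theta)\le Cn^{1-d/2}$ on this disc. Cauchy's estimates give, for $0<h\le1/d$,
\begin{equation}\label{equ:dom}
|\Delta_hf_n|\le Cn^{1-d/2}\min\{1,(nh^2)^d\}.
\end{equation}
By \eqref{equ:series},
$$
h^{4-d}\Delta_hf=-\int_0^\infty h^{2-d}\,\Delta_hf_{\lceil\rho/h^2\rceil}\,d\rho .
$$
By \eqref{equ:dom} the integrand is bounded in modulus by $C\min\{1,\rho^{1-d/2}\}$, which is integrable because $d\ge5$. By Proposition \ref{prop:asymp} it converges pointwise to $\cc(\mu)^2\rho^{1-d/2}\Delta_{\sqrt\rho}\,\Phi$. Dominated convergence yields the limit and its finiteness.

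It remains to check the sign. Let $\mathcal N$ be a standard normal variable. For $s,h>0$, applying $\Delta_h$ to $t\mapsto e^{-s^2t^2/2}=\E e^{\mathrm is\mathcal Nt}$ gives $\E(2-2\cos(hs\mathcal N))^d>0$. Each $\psi(x,y,\cdot)$ with $x\ne y$ is a positive multiple of such a function. Hence $\Delta_{\sqrt\rho}\,\Phi>0$ for all $\rho>0$. Finally, $\cc(\mu)>0$ by Lemma \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Zd}]
For simple random walk on $\Z^d$ with $d\le4$ the asymptotic capacity is zero; see \cite{JO} or \cite[Theorem 1.1]{MSS}. By Corollary \ref{cor:compare} it is then zero for every centred $\mu\in\calP(S)$. Together with Proposition \ref{prop:drift} this proves (i). Together with Lemma \ref{lem:lower} it proves (iii).

Let $d\ge5$ and let $\mu$ be centred. If $\cc$ were of class $C^{d-4}$ near $\mu$, Taylor's formula would give $\Delta_hf=o(h^{d-4})$ for $f(\theta)=\cc(\mu_\theta)$. This contradicts Proposition \ref{prop:sing}, and (iv) follows.

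The ``if'' part of (ii) is Proposition \ref{prop:drift}. The ``only if'' part follows from (iv) when $d\ge5$. When $d=4$ it follows from (iii), which shows that $\theta\mapsto\cc(\mu_\theta)$ is not H\"older continuous at $0$.
\end{proof}

\subsection{Open Problems}\label{subsec:open}

Two questions about amenable groups with infinite abelianization are not answered by our results.
\begin{itemize}
\item Suppose that such a group has at least quartic growth. Does $\cc$ always fail to be analytic on $\calP(S)$ at the centred measures? For superpolynomial growth a singularity could not be detected by any derivative of finite order, in view of Theorem \ref{th:smooth}.
\item Can a change in the direction of a non-zero mean produce a singularity, for instance on a nilpotent group? It cannot on $\Z^d$, by Theorem \ref{th:Zd}, nor when $\Hom(\Gamma,\R)$ has dimension one, by Theorem \ref{th:groups}.
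\end{itemize}

\end{document}
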